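# Noncommuting Monodromy and Chaos in Hamiltonian Systems with Saddle-Centers and Arbitrarily Many Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytic Hamiltonian systems with any number of degrees of freedom near an orbit connecting saddle-centers. For systems of mechanical type with rationally independent center frequencies, we prove that the differential Galois obstruction to integrability along the orbit forces positive topological entropy in every neighborhood of the resulting cycle. For a homoclinic orbit the entropy is positive on every sufficiently small positive energy level. No twist, transversality or genericity condition is imposed. For homoclinic orbits of non-reversible or resonant systems we obtain the same conclusion for an explicit open and dense set of scattering matrices. These systems need not have hyperbolic periodic orbits, and the proofs rest on a finite criterion for positive entropy that does not use hyperbolicity.

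*Key words:* nonintegrability; topological entropy; saddle-center; Morales–Ramis theory; reversible system.

*Mathematics Subject Classification:* 37J30; 37B40; 37C29.

## 1 Introduction

Nonintegrability of a Hamiltonian system can often be proved by algebra. By the theorem of Morales-Ruiz and Ramis [15], it suffices that the differential Galois group of the variational equation along one solution have a noncommutative identity component. Chaos, understood here as positive topological entropy, concerns real orbits over infinite time. A basic question is when the algebraic obstruction forces it; see the survey [20].

For two degrees of freedom and an orbit homoclinic to a saddle-center, it does. This was shown by Morales-Ruiz and Peris [14] and Yagasaki [18], following work of Lerman [12], Mielke, Holmes and O'Reilly [13] and Grotta Ragazzo [8]. Yagasaki and Yamanaka [22] examined heteroclinic orbits, again with two degrees of freedom. Here we prove the implication in every dimension for nonresonant mechanical systems.

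Consider
$$\dot z=J\,\mathrm DH(z),\qquad z=(q,p)\in\mathbb R^{m+1}\times\mathbb R^{m+1},\qquad m\ge1,\tag{1.1}$$
where $H$ is real-analytic and $J$ is the standard symplectic matrix. Write $\Omega(\xi,\eta)=\xi\cdot J\eta$. Two assumptions are in force throughout.

- **(A1)** There are equilibria $z_-$ and $z_+$, possibly equal, with $H(z_\pm)=0$. Each has one pair of real eigenvalues $\lambda_\pm,-\lambda_\pm$, where $\lambda_\pm>0$, and $m$ pairs of imaginary eigenvalues with frequencies $\omega_1^\pm,\dots,\omega_m^\pm>0$. The Hessian of $H$ is positive definite on the center subspaces.
- **(A2)** There is a nonconstant solution $\gamma(t)$ tending to $z_\pm$ as $t\to\pm\infty$.

The first main theorem uses two more.

- **(A3)** For $R(q,p)=(q,-p)$ we have $H\circ R=H$ and $Rz_\pm=z_\pm$, and $\mathrm D_p^2H(z_\pm)$ is positive definite.
- **(A4)** For each sign, $\omega_1^\pm,\dots,\omega_m^\pm$ are linearly independent over $\mathbb Q$.

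Assumptions (A1)–(A3) hold for any Hamiltonian "kinetic plus potential energy" with an orbit joining nondegenerate critical points of index one. The reversed orbit $R\gamma(-t)$ then closes a cycle. Unlike [14, 18, 22], we do not require $\gamma$ to lie in an invariant plane.

For $m\ge2$ the known results are of a different kind. Yagasaki [19] found transverse connections between KAM tori on the center manifold, and motions of Arnold diffusion type, under nondegeneracy conditions on the center dynamics and on a Melnikov function. Koltsova, Lerman, Delshams and Gutiérrez [11] treated nearly integrable systems. Giles, Lamb and Turaev [7] described orbits homoclinic to the center manifold. Transverse homoclinic tori with torsion are known to produce hyperbolic dynamics [5].

Noncommutativity of the Galois group implies none of these nondegeneracy conditions. It is even compatible with the absence of hyperbolic periodic orbits (Section 4). The difficulty is that orbits may drift along the neutral directions until they leave the neighborhood. Homburg, Lamb and Turaev [9] overcame such a drift for reversible tangles with one neutral direction, using the order of the real line. Here the number of neutral directions is arbitrary.

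We prove the following.

- Under (A1)–(A4), if the two monodromy matrices along $\gamma$ do not commute, then the flow has positive topological entropy in every neighborhood of the cycle. When $z_+=z_-$, this holds at every small energy $E>0$. In general it holds for a set of energies of logarithmic density one.
- When $z_+=z_-$, assumptions (A3) and (A4) can be replaced by an explicit open and dense condition on the scattering matrix.

To our knowledge, the first statement is the first of its kind beyond two degrees of freedom.

The main tool is Proposition 3.7. It says that sufficiently many orbit segments which are nondegenerate as boundary value problems generate exponentially many orbits. We repeatedly group segments with nearly equal boundary data and glue a prime number of them. The Fourier decomposition of iterates is borrowed from Bott [2], and the choice of iterates avoiding roots of unity from Shub and Sullivan [17]. The induction on scales is in the spirit of multiscale analysis [4, 6].

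Section 2 recalls the scattering matrix and its relation to integrability. Section 3 contains the main theorems and their proofs. Section 4 applies them to a quartic potential coupled to $m$ oscillators.

## 2 Previous results

### 2.1 Scattering matrix

The material here is standard; see [7, 12, 22]. We omit the subscripts $\pm$ when only one equilibrium is involved. Near $z_\pm$ choose linear coordinates $(x_1,x_2,y)$, with $y=(u,v)\in\mathbb R^m\times\mathbb R^m$, in which
$$H=-\sigma\lambda x_1x_2+Q(y)+\text{higher-order terms},\qquad Q(y)=\frac12\sum_k\omega_k(u_k^2+v_k^2),\qquad\sigma=\pm1.$$
The linearized system is $\dot x_1=\lambda x_1$, $\dot x_2=-\lambda x_2$, $\dot y=Ay$. The form $\Omega$ is standard on the $y$-space, and $\mathrm DQ(y)\xi=\Omega(Ay,\xi)$.

We arrange that $\gamma$ leaves along the positive $x_1$-axis and arrives along the positive $x_2$-axis. Under (A3) we choose the coordinates separately at the two ends, with $\sigma=1$ and $R(x_1,x_2,u,v)=(x_2,x_1,u,-v)$. In Theorem 3.2 we use the same coordinates at both ends.

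In the variable $e^{\lambda t}$, the variational equation along $\gamma$ has a regular singular point at $t=-\infty$. Its exponents are $1$, $-1$ and $\pm i\omega_k/\lambda$, so the only positive integer difference of exponents is $2$. The normal form at such a point [10, Section 16] gives a fundamental matrix
$$G(t)e^{t\Lambda},\qquad\Lambda=\operatorname{diag}(\lambda,-\lambda,A),\qquad G(t)=I+O(e^{\lambda t})\quad(t\to-\infty).\tag{2.1}$$
Its first column is a multiple of $\dot\gamma$, and the center columns of $G$ are holomorphic in $e^{\lambda t}$. The analogous statement holds at $+\infty$.

Thus each $y\in\mathbb R^{2m}$ determines, up to a multiple of $\dot\gamma$, a solution asymptotic to $e^{tA_\pm}y$ as $t\to\pm\infty$. Evaluation at $t=0$ gives symplectic isomorphisms
$$C_\pm\colon\mathbb R^{2m}\to\ker\mathrm DH(\gamma(0))/\mathbb R\dot\gamma(0).$$
The *scattering matrix* is $B=C_+^{-1}C_-$. From now on, except in Section 3.1, we put
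$$Q=Q_+,\quad A=A_+,\quad\lambda=\lambda_+,\quad Q'=Q_-\circ B^{-1},\quad A'=BA_-B^{-1},$$
$$\Delta=Q-Q',\qquad P(y)=\Omega(Ay,A'y)=\mathrm D\Delta(y)Ay.$$
For $m=1$, the Melnikov function of [22] is $-\Delta$ evaluated along an orbit of $A'$.

### 2.2 Necessary conditions for integrability

As in [21, 22], extend $\gamma$ to a Riemann surface containing both equilibria. By (2.1), the monodromy matrices of the normal variational equation around them are
$$M_+=\exp(-2\pi iA/\lambda_+),\qquad M_-=\exp(2\pi iA'/\lambda_-).$$
They are semisimple with positive eigenvalues, so $A$ and $A'$ are polynomials in $M_+$ and $M_-$, respectively. Since $2P(y)=\Omega(y,(A'A-AA')y)$,
$$M_+M_-\ne M_-M_+\iff AA'\neq A'A\iff P\not\equiv0.\tag{2.2}$$

The differential Galois group is the Zariski closure of the group generated by $M_\pm$, and it is connected. So (2.2) is exactly the Morales–Ramis obstruction to meromorphic integrability near $\gamma$ [15, 21]. Our proofs use only the condition $P\not\equiv0$.

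## 3 Main results

Fix a neighborhood $U$ of the closure of $\gamma(\mathbb R)$. Under (A3), let $U$ also contain $R\gamma(\mathbb R)$ in its interior. Let $h(E)$ be the supremum of the topological entropies of the flow on compact invariant subsets of $U\cap H^{-1}(E)$. A set $\mathcal E$ of energies has *logarithmic density one* if $\{t>0:e^{-t}\in\mathcal E\}$ has asymptotic density one.

**Theorem 3.1.** *Assume (A1)–(A4), and suppose that $M_+$ and $M_-$ do not commute.*

(i) *If $\Delta$ is indefinite, then*
$$h(E)\,|\log E|\to\infty\qquad\text{as }E\downarrow0.\tag{3.1}$$
*This applies whenever $\prod_k\omega_k^+=\prod_k\omega_k^-$, and in particular whenever $z_+=z_-$.*

(ii) *In all cases, for every $C>0$ the inequality $h(E)\ge C/|\log E|$ holds on an open set of energies of logarithmic density one.*

**Theorem 3.2.** *Assume (A1) and (A2) with $z_+=z_-$. Suppose that*
$$\text{for some }t_0\in\mathbb R,\quad\ker(Be^{t_0A}-I)\text{ is a line spanned by a vector }w\text{ with }P(w)\ne0.\tag{3.2}$$
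*Then (3.1) holds. For any frequencies, resonant or not, the matrices $B$ satisfying (3.2) form an open and dense subset of $\mathrm{Sp}(2m,\mathbb R)$.*

**Remark 3.3.**

(i) The hypothesis on $M_\pm$ cannot be omitted. A system with one degree of freedom, together with uncoupled oscillators, has zero entropy.

(ii) We do not know whether (A3) and (A4) can be removed from Theorem 3.1. Theorem 3.2 removes them only for generic $B$.

The proofs need three ingredients: an asymptotic form of the flow near the cycle, a criterion for positive entropy, and a verification of that criterion from (2.2).

### 3.1 Passage near the saddle-centers

Let $E=\varepsilon^2$. At each equilibrium put
$$\rho(s)=(1+\sigma e^{-2\lambda s})^{1/2},\qquad X=\{(s,\zeta):Q(\zeta)=1,\ 1+\sigma e^{-2\lambda s}>0\}.$$
For $a=(s,\zeta)$ in a compact subset of $X$, let $\iota(a)$ be the point with coordinates
$$\varepsilon r\,\big(\lambda^{-1/2}e^{-\lambda s},\ \lambda^{-1/2}e^{-\lambda s},\ \rho(s)\zeta\big),$$
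where $r=1+O(\varepsilon)$ is determined by $H=\varepsilon^2$. These points form a cross-section in the energy level. Under (A3), $\iota$ commutes with $R$, which acts on $X$ through $\zeta$.

**Lemma 3.4.** *Fix compact subsets of $X_\pm$. There are times $T_\pm=\lambda_\pm^{-1}\log(1/\varepsilon)+\mathrm{const}$ and holomorphic maps $\Phi_\pm$, defined on fixed complex neighborhoods of these sets and real on real points, such that uniformly as $\varepsilon\to0$*
$$\Phi_-(s,\zeta)=Be^{(s+T_-)A_-}\rho_-(s)\zeta+o(1),\qquad\Phi_+(s,\zeta)=e^{-(s+T_+)A_+}\rho_+(s)\zeta+o(1).$$
*If $a,b$ are real and $\Phi_-(a)=\Phi_+(b)$, then the orbit of $\iota_-(a)$ reaches $\iota_+(b)$ in time $T_-+T_++O(1)$ and stays within $o(1)$ of $\gamma(\mathbb R)$.*

*Proof.* We work at $z_-$. Write $\gamma(t)=(ce^{\lambda t},0,0)+O(e^{2\lambda t})$ and define $T$ by $ce^{-\lambda T}=\varepsilon\lambda^{-1/2}$. Flow $\iota(s,\zeta)$ for the bounded, possibly complex, time $s$, and call the result $z(-T)$. Up to an error $O(\varepsilon^2)$ this flow is linear.

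For $-T\le t\le0$ write $z(t)=\gamma(t)+G(t)\xi(t)$ with $\xi=(\xi_1,\xi_2,\xi_y)$. By (2.1), $\dot\xi=\Lambda\xi+O(|\xi|^2)$ and
$$\xi_1(-T)=O(\varepsilon^2),\qquad\xi_2(-T)=O(\varepsilon),\qquad\xi_y(-T)=\varepsilon e^{sA}\rho(s)\zeta+O(\varepsilon^2).$$

Suppose that $|\xi_2|+|\xi_y|\le C_1\varepsilon$ and $|\xi_1|\le C_2\varepsilon e^{\lambda t}$ up to some time. Since $e^{\lambda T}=O(1/\varepsilon)$, variation of constants gives
$$|\xi_1|\le C(1+C_1^2+C_2^2\varepsilon)\,\varepsilon e^{\lambda t},\qquad|\xi_2|+|\xi_y|\le C\varepsilon+C(C_1^2+C_2^2)\varepsilon^2T.$$
Choose $C_1$ large, then $C_2$ large, then $\varepsilon$ small. The assumed bounds then improve, so they hold up to $t=0$. Variation of constants now yields
$$\xi_1(0)=O(\varepsilon),\qquad\xi_2(0)=O(\varepsilon^2),\qquad\xi_y(0)=\varepsilon e^{(s+T)A}\rho(s)\zeta+O(\varepsilon^2T).$$

Let $\Sigma$ be a hyperplane through $\gamma(0)$ transverse to $\dot\gamma(0)$. The orbit meets it at a time $O(\varepsilon)$, at a point $z_\Sigma$. Choose a linear map $\pi\colon\mathbb R^{2m+2}\to\mathbb R^{2m}$ that annihilates $\dot\gamma(0)$ and induces $C_+^{-1}$. Then $\Phi_-=\varepsilon^{-1}\pi(z_\Sigma-\gamma(0))$ has the stated form.

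Define $\Phi_+$ in the same way, using the backward flow from $\iota_+(b)$. Since $(H,\pi)$ are local coordinates on $\Sigma$, the equality $\Phi_-(a)=\Phi_+(b)$ means that the two orbits meet. ∎

The leading terms of $\Phi_\pm$ are injective immersions, because $\rho$ is strictly monotone. Hence $\Phi_\pm$ are injective on the given real compact sets for small $\varepsilon$. So $f=\Phi_+^{-1}\circ\Phi_-$ is a continuous injective map with compact domain.

**Lemma 3.5.** *Let $U_1,\dots,U_K\subset X_-$ be disjoint compact sets, and let $\Pi$ be a continuous injective map from a compact subset of their union to $X_-$. Suppose that the flow carries $\iota_-(a)$ to $\iota_-(\Pi a)$ inside $U$, in a positive time that is continuous in $a$ and at most $t_*$. If, for arbitrarily large $j$, orbits of $\Pi$ realize at least $c^j$ itineraries of length $j$ through the sets $U_k$, then $h(\varepsilon^2)\ge t_*^{-1}\log c$.*

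*Proof.* Subwords of itineraries are itineraries. Hence the two-sided sequences all of whose finite subwords are itineraries form a subshift of entropy at least $\log c$. By compactness, this subshift is a factor of the maximal invariant set of $\Pi$.

The suspension of that set maps onto a compact invariant set of the flow. The map has bounded multiplicity, since the set lies in a cross-section. The claim follows from Abramov's formula [1], the variational principle, and the invariance of entropy under factor maps of bounded multiplicity [3]. ∎

### 3.2 A criterion for positive entropy

In this subsection $(q,p)\in\mathbb R^d\times\mathbb R^d$ and $R(q,p)=(q,-p)$. We use maximum norms.

A *link of size* $N$ is a holomorphic map $F=(F^0,F^1)$ from $\{p=(p^0,p^1)\in\mathbb C^{2d}:|p|<1/N\}$ to $\mathbb C^{2d}$, real on real points, such that $|F|\le1$ and
$$\max_{-1\le t\le1}|\det S(t)|\ge\frac1N,\qquad S(t)=\begin{pmatrix}F_{00}&tF_{01}\\tF_{10}&F_{11}\end{pmatrix},\qquad F_{ij}=\frac{\partial F^i}{\partial p^j}(0).$$
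Its *graph* $\mathcal G(F)$ consists of the pairs $\big((F^0(p),p^0),(F^1(p),p^1)\big)$ with $p$ real and $|p|\le1/(2N)$. In the applications these pairs are the endpoints of orbit segments.

A *chain* for a word $(F_1,\dots,F_n)$ of links is a sequence $a_0,\dots,a_n$ such that
$$(a_{j-1},a_j)\in\mathcal G(F_j)\quad(j\text{ odd}),\qquad(Ra_j,Ra_{j-1})\in\mathcal G(F_j)\quad(j\text{ even}).$$
Writing $a_j=(q_j,p_j)$ and eliminating $q_j$, we get the equations
$$\begin{aligned}F_{j+1}^0(p_j,p_{j+1})-F_j^0(-p_j,-p_{j-1})&=0&&(j\text{ even}),\\F_j^1(p_{j-1},p_j)-F_{j+1}^1(-p_{j+1},-p_j)&=0&&(j\text{ odd}).\end{aligned}\tag{3.3}$$
When all links equal $F$, their linearization is $\mathcal Lp=0$, where
$$(\mathcal Lp)_j=\begin{cases}2F_{00}p_j+F_{01}(p_{j-1}+p_{j+1}),&j\text{ even},\\2F_{11}p_j+F_{10}(p_{j-1}+p_{j+1}),&j\text{ odd}.\end{cases}$$

Let $\mathcal B_\theta$ be the space of sequences with $p_{j+2}=e^{2i\theta}p_j$. In the coordinates $(p_0,e^{-i\theta}p_1)$, the operator $\mathcal L$ acts on $\mathcal B_\theta$ as $2S(\cos\theta)$. Consequently,
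$$\det S\not\equiv0\quad\text{if }\mathcal L\text{ has a kernel in }\mathcal B_\theta\text{ for only finitely many multipliers }e^{2i\theta}.\tag{3.4}$$

**Lemma 3.6.** *Let $\beta=40d^2$. There are constants $N_*$ and $l_*$, depending only on $d$, with the following property. For every link $F$ of size $N\ge N_*$ there is a prime $l\in[2\beta,l_*]$ such that, whenever $F_1,\dots,F_l$ are links of size $N$ whose $1$-jets at $0$ are within $N^{-\beta}$ of that of $F$, there is a link $\hat F$ of size $N^\beta$ each pair in whose graph is the pair of endpoints of a chain for $(F_1,\dots,F_l)$.*

*Proof.* Fix $2d+1$ primes larger than $2\beta$, and let $l_*$ be the largest. All constants $C$ below depend only on $d$. By Cauchy's estimates, $\|\mathrm DF(0)\|\le N$, and the second derivatives of links of size $N$ are bounded by $CN^2$ on $|p|\le1/(2N)$.

*Step 1: choice of $l$.* The polynomial $\det S$ has degree at most $2d$. If $t\in[-1,1]$ is at distance at least $\eta\in(0,1]$ from its zeros, then factorization gives $|\det S(t)|\ge(\eta/3)^{2d}/N$. By Cramer's rule,
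$$\|S(t)^{-1}\|\le C\eta^{-2d}N^{2d}.\tag{3.5}$$
The sets $\{\cos(\pi k/l):1\le k<l\}$ are disjoint for distinct primes $l$. Hence, for one of our $2d+1$ primes, this set is at distance at least $1/C$ from all zeros. Fix that prime.

*Step 2: the linear boundary value problem.* Consider $(\mathcal Lp)_j=g_j$ for $0<j<l$, with $p_0=p_l=0$. Extend $g$ to an odd $2l$-periodic sequence. Its component in $\mathcal B_0$ vanishes, so it lies in the sum of the spaces $\mathcal B_{\pi k/l}$ with $1\le k<l$.

By (3.5) there is a unique solution in this sum, and $|p|\le CN^{2d}|g|$. It is odd, because $\mathcal L$ commutes with $j\mapsto-j$. Thus $p_0=p_l=0$, and the boundary value problem has an inverse of norm at most $CN^{2d}$.

For arbitrary $p_0,p_l$, solve $(\mathcal Lp)_j=0$ for $0<j<l$ and put
$$\tilde F(p_0,p_l)=(F_{00}p_0+F_{01}p_1,\ F_{10}p_{l-1}+F_{11}p_l).$$
This linear map has norm at most $CN^{2d+2}$. Let $\tilde S$ and $\tilde{\mathcal L}$ be the matrix and operator associated with it.

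*Step 3: the determinant of $\tilde S$.* Choose a real $\theta$ such that all the numbers $\cos((\theta+\pi k)/l)$, $0\le k<l$, are at distance at least $1/C$ from the zeros of $\det S$. This is possible because the set of $\theta\in[0,\pi]$ for which one of them is within $\eta$ of a zero has measure at most $C\sqrt\eta$.

Given $\tilde g\in\mathcal B_\theta$, put $g_{lj}=\tilde g_j$ and $g_i=0$ for $i\notin l\mathbb Z$. Then $g$ lies in the sum of the spaces $\mathcal B_{(\theta+\pi k)/l}$. By (3.5), $\mathcal Lp=g$ has a solution in this sum with $|p|\le CN^{2d}|\tilde g|$.

The sequence $(p_{lj})_j$ lies in $\mathcal B_\theta$. By the definition of $\tilde F$ and the reflection symmetry of $\mathcal L$, it is mapped to $\tilde g$ by $\tilde{\mathcal L}$. Hence $\|\tilde S(\cos\theta)^{-1}\|\le CN^{2d}$, and
$$|\det\tilde S(\cos\theta)|\ge C^{-1}N^{-4d^2}.\tag{3.6}$$

*Step 4: the nonlinear problem.* Let $r=N^{-\beta/2}$ and $|p_0|,|p_l|<r^2$. On the polydisc $|p_j|\le r$, equations (3.3) read $\mathcal Lp=\mathcal R(p)$, with $|\mathcal R|\le CN^2r^2$ and $\|\mathrm D\mathcal R\|\le CN^2r$.

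For $N\ge N_*$ the quantity $CN^{2d+2}r$ is small. By Step 2 and the contraction principle there is a unique solution in the polydisc. It is holomorphic in $(p_0,p_l)$ and real for real data. Put
$$\hat F(p_0,p_l)=\big(F_1^0(p_0,p_1),\,F_l^1(p_{l-1},p_l)\big).$$
Then $|\hat F|\le1$, and differentiating the equations gives $\|\mathrm D\hat F(0)-\tilde F\|\le CN^{4d+4}r$.

Replacing $\tilde F$ by $\mathrm D\hat F(0)$ therefore changes the determinant in (3.6) by at most $CN^{4d^2+6d+2}r$. Since $\beta/2>8d^2+6d+2$, the new determinant has modulus at least $N^{-\beta}$ when $N_*$ is large. So $\hat F$ is a link of size $N^\beta$. ∎

The exponent $\beta$ does not depend on $l$. Gluing thus multiplies the logarithm of the size by $\beta$, while it multiplies the length by at least $2\beta$. This is what makes the following induction converge.

**Proposition 3.7.** *Let $\alpha=(\beta+2)(2d+4d^2)$. Let $F_1,\dots,F_K$ be links of size $N\ge N_*$, with $K\ge N^{4\alpha}$. Then, for infinitely many $n$, there are at least $K^{n/2}$ sequences $(k_1,\dots,k_n)$ for which the word $(F_{k_1},\dots,F_{k_n})$ has a chain.*

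*Proof.* We construct families of $K_i$ distinct index sequences of odd length $n_i$. Each sequence comes with a link of size $N_i=N^{\beta^i}$ whose graph consists of endpoints of chains for that sequence. We start with $n_0=1$ and $K_0=K$.

The $1$-jet of a link at stage $i$ has $2d+4d^2$ real entries, each bounded by $N_i$. After enlarging $N_*$ if necessary, these jets can be divided into at most $N_i^\alpha$ classes of diameter at most $N_i^{-\beta}$. One class contains at least $K_iN_i^{-\alpha}$ members.

Apply Lemma 3.6 with one member of this class as $F$, obtaining a prime $l_i$. Every $l_i$-tuple of members then gives a link of size $N_{i+1}$. Its index sequence is the concatenation of the given ones, with those in even positions reversed. Indeed, $n_i$ is odd, so reversing a chain and applying $R$ produces exactly the relations required in an even position.

Different tuples give different sequences. Thus $n_{i+1}=l_in_i$ and
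$$\frac{\log K_{i+1}}{n_{i+1}}\ge\frac{\log K_i}{n_i}-\alpha\frac{\log N_i}{n_i},\qquad\frac{\log N_i}{n_i}\le2^{-i}\log N.$$
Summing over $i$ gives $n_i^{-1}\log K_i\ge\log K-2\alpha\log N\ge\frac12\log K$. ∎

### 3.3 Regular triples

We now assume (A3), (A4) and $P\not\equiv0$. Replacing $\gamma(t)$ by $R\gamma(-t)$ exchanges the equilibria and replaces $\Delta$ by $-\Delta\circ BR$. We may therefore assume that $\Delta$ is indefinite or positive semidefinite.

Let $\mathbb T$ be the torus of rotations of the $m$ coordinate planes. By (A4), it is the closure of $\{e^{tA_\pm}\}$ for either sign. Put $L_0=\{v=0\}$.

Below, $L$ denotes a Lagrangian subspace $\Theta L_0$ with $\Theta\in\mathbb T$, and $L'$ denotes one of the form $B\Theta'L_0$ with $\Theta'\in\mathbb T$. Thus $L$ is a sum of lines, one in each eigenplane of $A$, and likewise $L'$ for $A'$. Let $R_L$ and $R_{L'}$ be the corresponding conjugates of $R$. They reverse the sign of $\Omega$ and anticommute with $A$ and $A'$, respectively.

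A triple $(w,L,L')$ with $w\in L\cap L'$ and $\Delta(w)>0$ is called *regular* if two conditions hold.

- **(R1)** The system
$$\xi+\kappa Aw=\xi'+\tau A'w,\qquad\mathrm DQ'(w)\xi'=0,\qquad\kappa=\frac{\mathrm DQ(w)\xi}{2\lambda\Delta(w)}\tag{3.7}$$
has only the trivial solution with $\xi\in L$, $\xi'\in L'$ and $\tau\in\mathbb R$.
- **(R2)** $\Omega(Y,R_LY)\ne0$, where $Y=A'w-\dfrac{P(w)}{2\lambda\Delta(w)}Aw$.

We shall use the following identity. If $w(t)\in e^{-s(t)A}L\cap e^{\tau(t)A'}L'$ is differentiable, then
$$\dot s\,Q(w)+\dot\tau\,Q'(w)=0.\tag{3.8}$$
Indeed, $\dot w+\dot sAw$ and $\dot w-\dot\tau A'w$ lie in the respective Lagrangian subspaces, so both are $\Omega$-orthogonal to $w$.

Call a minimal nonzero subspace invariant under $A$ and $A'$ a *block*. Both matrices have simple eigenvalues, so a block is a sum of eigenplanes of each. The space $\mathbb R^{2m}$ is the $\Omega$-orthogonal sum of its blocks, and $Q,Q',P,L,L'$ split accordingly.

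Choose a block $V_1$ on which $P\not\equiv0$. Then $\Delta\not\equiv0$ on $V_1$. If $\Delta\ge0$ everywhere, or if $\Delta$ is indefinite on $V_1$, put $V=V_1$. Otherwise put $V=V_1\oplus V_2$, where $V_2$ is a block on which $\Delta$ takes the sign opposite to its sign on $V_1$. Thus $\Delta|_V$ is indefinite whenever $\Delta$ is.

In the indefinite case there is $w_0\in V$ with
$$\Delta(w_0)=0,\qquad P(w_0)\ne0.\tag{3.9}$$
To see this, recall that a quadratic form vanishing on the null cone of an indefinite form is a multiple of that form. If (3.9) failed, we would have $P=c\Delta$ on $V$, and so $\Delta(e^{tA}w)=e^{ct}\Delta(w)$. Boundedness would force $c=0$, contradicting $P|_V\not\equiv0$.

**Lemma 3.8.** *There is a nonzero homogeneous polynomial $Z$ on $V$ with the following property. If $w\in V$, $Z(w)\ne0$, $\Delta(w)>0$ and $w\in L$, then $(w,L,L')$ is regular for some $L'$.*

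*Proof.* Let $\pi_k$ and $\pi_k'$ be the projections onto the eigenplanes of $A$ and $A'$ in $V$. We consider only vectors $w$ all of whose projections are nonzero, and include this condition in $Z$. Within $V$, the subspaces $L$ and $L'$ are then determined by $w$:
$$L(w)=\operatorname{span}\{\pi_kw\},\qquad L'(w)=\operatorname{span}\{\pi_k'w\}.$$

On the complement of $V$, choose $L'$ transverse to $L$. This is possible by rotating $L'$ there: by (3.8) with constant $s$, the intersection $L\cap e^{\tau A'}L'$ cannot be nontrivial for all $\tau$ in an interval. All solutions of (3.7) then lie in $V$.

After denominators are cleared, each of (R1) and (R2) says that a homogeneous polynomial in $w$ is nonzero. It remains to show that neither polynomial vanishes identically.

*Step 1: on an open dense subset of any block, $L(w)\cap L'(w)=\mathbb Rw$.* Work in that block, on the open dense set where this intersection has minimal dimension. Let $\mathcal A(w)$ be the space of pairs
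$$a=\sum a_k\pi_k,\qquad b=\sum b_k\pi_k'\qquad\text{with}\qquad aw=bw,$$
where the coefficients are real. It depends smoothly on $w$.

Differentiating $(a-b)w=0$ along a local section shows that the range of $a-b$ lies in $L(w)+L'(w)$. This sum is the $\Omega$-orthogonal complement of $L(w)\cap L'(w)$. Since $\Omega((a-b)\xi,\eta)=\Omega(\xi,(a-b)\eta)$, the operator $a-b$ vanishes on $L(w)\cap L'(w)$.

Hence $a\tilde aw=b\tilde aw=b\tilde bw$ for any other pair $(\tilde a,\tilde b)\in\mathcal A(w)$. So $\mathcal A(w)$ is a unital subalgebra of a finite product of copies of $\mathbb R$. There are finitely many such subalgebras, so $\mathcal A(w)$ is locally constant. It follows that $a=b$ as operators. The eigenspaces of this operator are invariant under $A$ and $A'$, so it is scalar on the block.

*Step 2: (R1) for two blocks.* Take $w=w_1+w_2$ with $\Delta(w)>0$, with each $w_i\in V_i$ as in Step 1, and with $\Delta(w_1)\Delta(w_2)<0$. Pairing the first equation of (3.7) with $w_i$ gives
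$$\kappa Q(w_i)=\tau Q'(w_i),\qquad i=1,2.$$
The two ratios $Q(w_i)/Q'(w_i)$ differ, so $\kappa=\tau=0$. Thus $\xi=\xi'\in\operatorname{span}(w_1,w_2)$ and $\mathrm DQ(w)\xi=\mathrm DQ'(w)\xi=0$. This forces $\xi=0$.

*Step 3: (R1) for one block.* Take $w$ as in Step 1, with $Q'(w)=1$ and $\Delta(w)>0$. Regard $\kappa$ temporarily as a free unknown in the first two equations of (3.7). If $\kappa=0$, pairing with $w$ gives $\tau=0$, and then Step 1 gives $\xi=\xi'=0$.

By the implicit function theorem there are therefore analytic functions $\tau(s)$ and $w(s)$, for small $s$, with
$$w(s)\in e^{-sA}L(w)\cap e^{\tau(s)A'}L'(w),\qquad Q'(w(s))=1,\qquad w(0)=w,\qquad\tau(0)=0.$$
Differentiating in $s$ gives the unique solution of those two equations at $w(s)$ with $\kappa=-1$. For this solution $\mathrm DQ(w(s))\xi=\frac{d}{ds}\Delta(w(s))$.

Suppose that (R1) fails identically. Then $\frac d{ds}\Delta(w(s))=-2\lambda\Delta(w(s))$, and (3.8) gives
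$$\dot\tau(s)=-1-\Delta(w)e^{-2\lambda s}.\tag{3.10}$$
Use this formula to extend $\tau$ to all real $s$. By analyticity, the two subspaces still intersect nontrivially for every $s$. Off a discrete set the intersection has constant dimension, so (3.8) applies and bounds $|\dot\tau|$ by $\max Q/Q'$. This contradicts (3.10) as $s\to-\infty$.

*Step 4: (R2).* Put $W=(A-A')w$. Using $R_LAw=-Aw$ and $\Omega(W,Aw)=P(w)$, we compute
$$\Omega(Y,R_LY)=2P(w)-\frac{P(w)^2}{\lambda\Delta(w)}+\Omega(W,R_LW).\tag{3.11}$$
If $\Delta$ is indefinite, let $w$ approach the vector $w_0$ of (3.9) from the side $\Delta>0$. The middle term is unbounded and the others are bounded, so (3.11) is not identically zero.

If $\Delta\ge0$, average (3.11) over an orbit $\mathbb Tw$ on which $P\not\equiv0$. The mean of $P$ is zero, because $P$ is a derivative along $e^{tA}$. In the complex coordinates $w_k=u_k+iv_k$,
$$\Omega(W,R_LW)=\sum_k\operatorname{Im}\big(\overline{W_k}^{\,2}\,w_k/\overline{w_k}\big).$$
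The mean of $W_k^2\,\overline{w_k}/w_k$ is $c_k^2|w_k|^2$, where $c_k$ is the coefficient of $w_k$ in $W_k$. The diagonal $2\times2$ blocks of the Hamiltonian matrix $A-A'$ have zero trace, so $c_k$ is imaginary and $c_k^2$ is real. The last term of (3.11) therefore also has mean zero.

The middle term is nonpositive and is not zero almost everywhere. Hence (3.11) does not vanish identically. ∎

The energy determines a phase in $\mathbb T$, and the triple must be compatible with it. Call $\Theta\in\mathbb T$ *admissible* if there are a regular triple $(w,L,L')$ and $s\in\mathbb R$ such that
$$Q'(w)=1,\qquad\Delta(w)=e^{-2\lambda s},\qquad L=e^{-sA}\Theta L_0.\tag{3.12}$$

**Lemma 3.9.** *If $\Delta$ is indefinite, every $\Theta$ is admissible. If $\Delta\ge0$, almost every $\Theta$ is admissible.*

*Proof.* Suppose that $\Delta$ is indefinite, and take $w_0$ as in (3.9). Then $\mathrm D\Delta(w_0)\ne0$. Near $w_0$ write $Z=\Delta^jZ_1$, where $Z_1$ is analytic and not identically zero on $\{\Delta=0\}$. After moving $w_0$ slightly within this hypersurface, we may assume that $Z_1(w_0)\ne0$. Then $Z\ne0$ at all nearby points with $\Delta>0$.

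Choose $\Theta_0$ with $w_0\in\Theta_0L_0$. By (A4), there are $s_i\to\infty$ with $e^{-s_iA}\Theta\to\Theta_0$. Put $w_i(t)=e^{-(s_i+t)A}\Theta\Theta_0^{-1}w_0$. The functions
$$\frac{\Delta(w_i(t))}{Q'(w_i(t))}-e^{-2\lambda(s_i+t)}$$
converge locally uniformly to a function with a simple zero at $t=0$. They therefore have zeros $t_i\to0$. For large $i$, normalize $w_i(t_i)$ so that $Q'=1$ and apply Lemma 3.8. This gives (3.12) with $s=s_i+t_i$.

Now suppose that $\Delta\ge0$. Consider the manifold of $w\in V$ with $Q'(w)=1$, $\Delta(w)>0$ and all $\pi_kw\ne0$. Define $s(w)$ by $\Delta(w)=e^{-2\lambda s(w)}$. Let $\psi(w)$ be the tuple of lines spanned by the vectors $\pi_ke^{s(w)A}w$.

The analytic map $\psi$ is onto. Indeed, given the lines, choose $y$ with nonzero components on them and with $\Delta\not\equiv0$ on $\mathbb Ty$. The function $(\Delta/Q')(e^{-sA}y)-e^{-2\lambda s}$ is negative for very negative $s$. By (A4), it is positive for some large $s$. So it has a zero.

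By the theorems of Sard and Fubini, almost every fiber of $\psi$ contains a point outside the null set $\{Z=0\}$. Lemma 3.8 completes the proof. ∎

### 3.4 Proofs of the main theorems

*Proof of Theorem 3.1.* If the products of the frequencies agree, then $Q$ and $Q'$ have equal determinants. They are distinct because $P\not\equiv0$, so their difference cannot be semidefinite. This proves the last sentence of (i).

Consider a sequence $\varepsilon\to0$ along which
$$e^{T_-A_-}\to\Theta_-,\qquad e^{-T_+A_+}\to\Theta_+,$$
with $\Theta_+$ admissible. We claim that $h(\varepsilon^2)|\log\varepsilon|\to\infty$ along this sequence.

*Step 1: the limit equation.* Let $(w,L,L')$ and $s_*$ satisfy (3.12) for $\Theta_+$, and write $L'=B\Theta'L_0$. By (A4), choose $s_k\to\infty$ with $e^{s_kA_-}\Theta_-\to\Theta'$ and $s_{k+1}>s_k+3$.

On $X_-$, near $s=s_k$, use the variables $\tau=s-s_k$ and $y'=B\Theta'\zeta$. On $X_+$ use $y=e^{-s_*A}\Theta_+\rho_+(s)\zeta$. Let first $\varepsilon\to0$ and then $k\to\infty$. By Lemma 3.4, the equation $\Phi_+=\Phi_-$ converges, uniformly on a fixed complex neighborhood, to
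$$e^{-(s-s_*)A}y=e^{\tau A'}y',\qquad Q'(y')=1,\qquad Q(y)=1+e^{-2\lambda s}.\tag{3.13}$$
This has the solution $y=y'=w$, $\tau=0$, $s=s_*$, and its linearization there is (3.7).

The involution $R$ acts by $y\mapsto R_Ly$ and $(\tau,y')\mapsto(\tau,R_{L'}y')$. Choose analytic charts centered at the two points of this solution in which $R(q,p)=(q,-p)$, with $d=m$. By (R1), equation (3.13) can be solved for the two $q$-variables. This gives a holomorphic map $F_\infty$ of the two $p$-variables.

*Step 2: $F_\infty$ is a link.* Put $g\xi=\xi+\kappa(\xi)Aw$, with $\kappa$ as in (3.7). The map $g$ is symplectic and $gY=A'w$. Hence $\mathrm DQ'(w)g\xi=\Omega(Y,\xi)$.

A two-sided linearized chain consists of vectors $\xi_j$ for odd $j$ and pairs $(\tau_j,\xi_j')$ for even $j$. For even $j$ they satisfy $\mathrm DQ'(w)\xi_j'=0$ and
$$g\xi_{j+1}=\xi_j'+\tau_jA'w,\qquad gR_L\xi_{j-1}=R_{L'}\xi_j'+\tau_jA'w.$$
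The second equation gives $\Omega(Y,R_L\xi_i)=0$ for every odd $i$.

If $\xi_{j-1}=0$, then $\xi_j'=\tau_jA'w$ and $\xi_{j+1}=2\tau_jY$. Condition (R2) then gives $\tau_j=0$. Thus $\xi_1$ determines the solution for all later indices, and at most $2m$ multipliers can occur.

By (3.4), $F_\infty$ restricts to a link of some size $N\ge N_*$. We choose $N$ so that the defining inequalities are strict and $F_\infty$ extends to a larger polydisc.

*Step 3: counting orbits.* Fix any $K\ge N^{4\alpha\beta}$. Keep $K$ sufficiently large values $s_k$ and relabel them $s_1,\dots,s_K$. For small $\varepsilon$ in our sequence, the exact equation $\Phi_+=\Phi_-$ in the $k$th chart defines a link $F_k$ of size $N$. Its $1$-jet is within $N^{-\beta}$ of that of $F_\infty$.

Apply Lemma 3.6 to the words $(F_1,F_k,F_k,\dots,F_k)$ of length $l$. This gives links $\hat F_1,\dots,\hat F_K$ of size $N^\beta$. By Proposition 3.7, for infinitely many $n$, at least $K^{n/2}$ words of length $n$ in these links have chains.

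Unfold such a chain into a chain for the $F_k$. The two links meeting at any even vertex have the same index, so the charts on $X_-$ match. Odd steps are orbit segments near $\gamma$ by Lemma 3.4. Even steps are orbit segments near $R\gamma$ by reversibility.

The even vertices therefore form an orbit of $\Pi=R\circ f^{-1}\circ R\circ f$ through $K$ disjoint chart neighborhoods. Its itinerary has length at most $ln$ and determines the word. The return time is $2(T_-+T_+)+O(1)$. Lemma 3.5 gives
$$\liminf h(\varepsilon^2)|\log\varepsilon|\ge\frac{\log K}{4l_*(\lambda_-^{-1}+\lambda_+^{-1})}.$$
Since $K$ is arbitrary, the claim follows.

*Step 4: conclusion.* Part (i) follows from the claim, Lemma 3.9 and the compactness of $\mathbb T$.

For (ii), fix $C$. By the claim, each admissible phase has an open neighborhood such that $h(E)\ge C/|\log E|$ whenever $E$ is small enough and $e^{-T_+A_+}$ lies in that neighborhood. Finitely many such neighborhoods cover all of $\mathbb T$ except a set of arbitrarily small measure. By (A4), $e^{-T_+A_+}$ is equidistributed in $\mathbb T$ as a function of $\log(1/E)$. This proves (ii). ∎

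*Proof of Theorem 3.2.* We obtain reversibility artificially, by considering pairs of orbits. Put $\tilde B=Be^{t_0A}$ and normalize $Q(w)=1$. Then $\tilde Bw=w$ and $\tilde BAw=A'w$.

*Step 1: the limit equation.* Pass to a sequence along which $e^{T_-A}\to\Theta_-$ and $e^{-T_+A}\to\Theta_+$. The closure of $\{e^{tA}\}$ is a torus, so it contains an element $\Theta$ with $\Theta^2\Theta_-\Theta_+^{-1}=e^{t_0A}$. Choose well-separated $s_k\to\infty$ with $e^{s_kA}\to\Theta$.

Use $\tau=s-s_k$ and $y=\Theta^{-1}\Theta_+\zeta$ in the $k$th chart. The transition relation $\mathcal T_{kk'}$ from chart $k$ to chart $k'$ converges, as $\varepsilon\to0$ and then $k,k'\to\infty$, to
$$e^{-\tau'A}y'=\tilde Be^{\tau A}y,\qquad Q(y)=Q(y')=1.$$
Its linearization at $y=y'=w$, $\tau=\tau'=0$ is
$$\xi'-\tau'Aw=\tilde B(\xi+\tau Aw),\qquad\mathrm DQ(w)\xi=\mathrm DQ(w)\xi'=0.\tag{3.14}$$

Equation (3.14) has no nonzero solution with $(\tau',\xi')=(\tau,\xi)$. Indeed, pairing with $w$ gives $\tau=0$, and then (3.2) gives $\xi=0$.

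Applying $\mathrm DQ(w)$ to (3.14) gives $\Omega(Aw,\tilde B\xi)+\tau P(w)=0$. Consider a two-sided sequence $(\tau_j,\xi_j)$ in which consecutive terms satisfy (3.14). If $\xi_j=0$, then $\tau_j=0$ and $\xi_{j+1}=\tau_{j+1}Aw$. Hence $2\tau_{j+1}P(w)=0$, and so $\xi_{j+1}=0$. Only finitely many multipliers can therefore occur.

*Step 2: doubling.* Consider pairs $(a,a')$ of points in chart coordinates, with $R(a,a')=(a',a)$. Put $q=(a+a')/2$ and $p=(a-a')/2$, so that $d=2m$. Define $F_{kk'}$ by the relation
$$\big\{((a,a'),(b,b')):(a,b)\in\mathcal T_{kk'},\ b'=a'\big\}.$$
In a chain, the first components advance by the flow at odd steps and rest at even steps. The second components rest at odd steps and move backward at even steps.

The two properties found in Step 1 show that the limit relation can be solved for the $q$-variables and satisfies (3.4). So it defines a link. As before, for any $K$ we obtain nearby links $F_{kk'}$, $1\le k,k'\le K$, of a size independent of $K$.

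Glue the words
$$(F_{1k},F_{11},F_{k1},F_{11},\dots,F_{11})$$
into links $\hat F_k$ and apply Proposition 3.7. The charts match, since each $\hat F_k$ begins and ends with both components in chart $1$.

The itinerary of the first components determines the letters in odd positions of a word. That of the second components determines the letters in even positions. Hence one of the two components realizes at least $K^{n/4}$ itineraries of a common length at most $ln$. Lemma 3.5 with $\Pi=f$ gives (3.1), because $K$ is arbitrary.

*Step 3: openness and density.* At a solution satisfying (3.2), the equations $Be^{tA}w=w$, $Q(w)=1$ have an invertible linearization in $(t,w)$, by the same pairing with $w$. So (3.2) is an open condition.

For every $B$ there are $t_0$ and $w\ne0$ with $Be^{t_0A}w=w$; this is the linear case of Moser's theorem on leafwise intersections [16]. Directly, the operator $A^{-1}d/dt$ on $[0,1]$, with boundary condition $y(0)=By(1)$, is self-adjoint for the inner product defined by $Q$ and has compact resolvent. Any of its eigenvalues serves as $t_0$.

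The stabilizer of $w$ in $\mathrm{Sp}(2m,\mathbb R)$ is a connected analytic manifold. On it, the conditions $\dim\ker(\tilde B-I)=1$ and $\Omega(Aw,\tilde BAw)\ne0$ fail only on analytic subsets. These subsets are proper: both conditions hold for the map that is a nontrivial transvection along $w$ on $\operatorname{span}(w,Aw)$ and is $-I$ on the $\Omega$-orthogonal complement. Thus (3.2) is dense. ∎

## 4 Example

We couple the quartic potential of [22, Section 4] to $m$ oscillators. Let $q=(x,y_1,\dots,y_m)$ and
$$H=\frac12|p|^2-\frac14(1-x^2)^2+\frac12\sum_{k=1}^m(\nu_k-a_kx-b_kx^2)y_k^2+V_3(x,y),\tag{4.1}$$
where $\nu_k-b_k>|a_k|$, and $V_3=O(|y|^3)$ is an arbitrary analytic function.

The equilibria $x=\pm1$, $y=0$ are joined by the orbit $x=\tanh(t/\sqrt2)$, $y=0$. Assumptions (A1)–(A3) hold, with
$$\lambda_\pm=\sqrt2,\qquad\omega_k^\pm=\sqrt{\nu_k\mp a_k-b_k}.$$
The normal variational equation splits into the scalar equations
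$$\ddot\eta_k+\big(\nu_k-a_k\tanh(t/\sqrt2)-b_k\tanh^2(t/\sqrt2)\big)\eta_k=0.$$
By [22, Lemma 4.1], the two monodromy matrices of the $k$th equation commute only if
$$a_k=0\quad\text{and}\quad b_k=\tfrac12j(j-1)\ \text{ for some }j\in\mathbb N.\tag{4.2}$$
Theorem 3.1 therefore gives the following.

**Proposition 4.1.** *Suppose that (A4) holds and that (4.2) fails for at least one $k$. Then, for every $V_3$, the system (4.1) has positive topological entropy in every neighborhood of the heteroclinic cycle, on a set of energies of logarithmic density one. If all $a_k$ vanish, this holds at every sufficiently small positive energy.*

**Remark 4.2.**

(i) Suppose that $m\ge2$ and $a_k=b_k=0$ for $k\ge2$. Then $\Delta$ involves only the first oscillator, so the Melnikov function carries no information about the other $m-1$ modes. These modes may still be coupled arbitrarily through $V_3$, and Proposition 4.1 applies regardless.

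(ii) If in addition $V_3=0$, the last $m-1$ oscillators decouple. Every periodic orbit near the cycle then has nontrivial neutral directions on its energy level. So the conclusion of Theorem 3.1 cannot be strengthened to the existence of a hyperbolic horseshoe.
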